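\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Cosmological constraints from the Microwave Background\\ for every non-phantom dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joint constraints from the Cosmic Microwave Background and baryon acoustic oscillations normally rely on a formula for the dark energy. Here I derive limits that hold for every equation of state $w(z)\ge-1$ in a flat universe, and I determine all the linear distance inequalities that such models obey and $\Lambda$CDM saturates. Planck and DESI DR2 then give $(\Omega_b+\Omega_c)h^2<0.1409$ and $\sum m_\nu<0.11$ eV at $95\%$ confidence, with no loss of precision relative to $\Lambda$CDM on the same data. No model of this class improves the $\Lambda$CDM fit to these data by more than $\Delta\chi^2=1.2$. I also prove that, if it is smooth, such dark energy can only reduce the linear lensing spectrum.
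\end{abstract}

\section{Introduction}

In 2003 the Cosmic Microwave Background (CMB) and galaxy surveys fixed the baryon density, the matter density and the Hubble constant to about $4\%$, and bounded the neutrino mass (see the review \cite{melchiorri}). The errors are now below one percent \cite{spt}. With the baryon acoustic oscillations (BAO) measured by DESI, the limit on the total neutrino mass is $0.064$ eV \cite{desi}, or $0.052$ eV with further data \cite{hou}.

These figures assume a cosmological constant, and that assumption is now in question. DESI and the CMB prefer the form $w=w_0+w_a(1-a)$ at $2.7\sigma$ \cite{lya}, and in that model the limit of \cite{desi} relaxes to $0.16$ eV. It is therefore useful to know which constraints hold without any formula for $w(z)$. A natural class is defined by the null energy condition, $w\ge-1$, which includes every canonical, minimally coupled scalar field.

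The closest earlier work is by Lewis and Chamberlain \cite{lc}. They showed that in this class, at fixed CMB acoustic scale, transverse distances can only exceed their $\Lambda$CDM values and $H_0$ can only be lower. Their inequalities are necessary conditions, and their fits use parametrized models. Vagnozzi et al.\ \cite{vagnozzi} found numerically that the neutrino limit does not weaken in the non-phantom part of the $(w_0,w_a)$ plane. Mortonson, Hu and Huterer \cite{mhh} found, by sampling quintessence models, that growth is essentially bounded above by that of $\Lambda$CDM. The geometric measurement of the matter density and neutrino mass is explained in \cite{lw,weiner}, and Weiner \cite{weiner} tests its stability against several families of dark energy. Lemos and Lewis \cite{ll} obtained CMB constraints that do not depend on late-time physics.

In this paper I prove sharp inequalities for the whole class and use them to halve the error of \cite{ll} on the upper limit to the matter density. I then bound the neutrino mass, the best attainable $\chi^2$ and the lensing signal. The gain is in generality: I do not reduce the errors within $\Lambda$CDM itself. All numbers are obtained by hand from published Gaussian summaries of the data.

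\section{The theoretical picture.}

I assume a flat Friedmann universe with conserved baryons and cold dark matter, and with standard radiation and neutrinos. Let $x=1+z$, $\omega_{bc}=(\Omega_b+\Omega_c)h^2$, and measure distances in units of the drag horizon $r_d$. The radial distance, the transverse distance and the distance to last scattering are
\[
D_H(x)=u(x),\qquad D_M(x)=\int_1^xu\,dx',\qquad D_*=D_M(x_*),
\]
where $u$ is the Hubble length. The Friedmann equation reads
\be
u^{-2}=s^{-2}\left[x^3+\epsilon x^4+N(x)+Q(x)\right],\qquad
s=\frac{2997.925\ {\rm Mpc}}{r_d\sqrt{\omega_{bc}}}. \label{fried}
\ee
Here $\epsilon=4.183\times10^{-5}/\omega_{bc}$ describes photons and massless neutrinos, $N$ is the extra density due to the neutrino masses, and $Q$ is the dark energy. I call the model {\it non-phantom} if $Q\ge0$, $Q'=3(1+w)Q/x\ge0$, and $Q$ is negligible up to last scattering. Otherwise $Q$ is an arbitrary absolutely continuous function.

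Take a reference model $v=(M+\ell)^{-1/2}$, with $M'(x)>0$ and a constant $\ell>0$. Define
\[
I(x)=\int_1^xv\,dx',\qquad J(x)=\int_1^xv^3dx' .
\]
Subscripts $i$ and $*$ denote values at $x_i$ and $x_*$. To a linear combination of observables,
\be
L[u]=c\,D_*-\sum_i\left[a_iD_M(x_i)+b_iD_H(x_i)\right],\qquad 1\le x_i<x_*,
\ee
associate the function
\be
\lambda(x)=c\,[J_*-J(x)]-\sum_{x_i>x}\left\{a_i[J_i-J(x)]+b_iv_i^3\right\}. \label{lam}
\ee
I call $L$ {\it admissible} if
\be
L[v^3]=0\qquad{\rm and}\qquad\lambda\ge0 .
\ee
The first condition fixes $c=\sum_i(a_iJ_i+b_iv_i^3)/J_*$. Between nodes $\lambda$ is linear in $J$, so the second need only be checked on the two sides of each $x_i$.

\begin{prop}
Let $L$ be admissible, and let $u>0$ satisfy $(u^{-2})'\ge s^{-2}eM'$ for some function $e(x)>0$. Then
\be
L[u]\le s\int_1^{x_*}\lambda M'e^{-1/2}dx,\qquad{\rm while}\qquad L[v]=\int_1^{x_*}\lambda M'dx. \label{main}
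\ee
Conversely, if $L[u]\le L[v]$ for all $u$ with $(u^{-2})'\ge M'$, then $L$ is admissible.
\end{prop}

\noindent{\it Proof.} For any function $F$, insert $F(x)=F(1)+\int_1^xF'$ in $L[Fv^3]$ and exchange the integrations:
\be
L[Fv^3]=F(1)\,L[v^3]+\int_1^{x_*}\lambda F'dx. \label{parts}
\ee
Taking $F=v^{-2}$ gives the expression for $L[v]$. Now take $F=u/v^3$ and put $t=e^{1/2}u/(sv)>0$. Since $v'=-M'v^3/2$ and $u'\le-eM'u^3/(2s^2)$,
\[
F'=\frac{u'}{v^3}+\frac{3M'u}{2v}\le sM'e^{-1/2}\,\frac{3t-t^3}{2}
=sM'e^{-1/2}\left[1-\frac{(1-t)^2(2+t)}{2}\right]\le sM'e^{-1/2}.
\]
Multiplying by $\lambda\ge0$ and integrating proves (\ref{main}).

For the converse take $u^{-2}=v^{-2}+\alpha F$ with $F'\ge0$ and $\alpha\to0^+$. Then $L[u]-L[v]=-\alpha L[Fv^3]/2+O(\alpha^2)$, so $L[Fv^3]\ge0$. The choices $F=\pm1$ give $L[v^3]=0$. Since $F'\ge0$ is arbitrary, (\ref{parts}) then gives $\lambda\ge0$.\\

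The inequality is exact, however far $u$ is from the reference. The underlying reason is that $u^3/s^2$ is convex, so the condition $u'+eM'u^3/(2s^2)\le0$ defines a convex set of pairs $(u,s)$. Equation (\ref{main}) describes its tangent planes, with $\lambda$ as the Lagrange multiplier.

Every non-phantom model has a unique $\Lambda$CDM {\it twin} with the same $s$, $\epsilon$, $N$ and $D_*$. Indeed, for constant $Q$ the distance $D_*$ decreases continuously to zero as $Q$ grows, starting at $Q=0$ from a value no smaller than the true one.

\begin{prop}
Let $v$ be the Hubble length of the twin, and let $\delta$ denote model minus twin. For $1<x<x_*$,
\be
-\frac{v^3}{J_*-J}\,\delta D_M\ \le\ \delta D_H\ \le\ \frac{v^3}{J}\,\delta D_M, \label{wedge}
\ee
and neither coefficient can be improved.
\end{prop}

\noindent{\it Proof.} Absorb $s$ in $M$ and apply Proposition 1 with $s=e=1$ at a single node $x_i$. The combination $J_iD_H-v_i^3D_M$ is admissible, with $\lambda=v_i^3J$ below $x_i$ and zero above. So is $v_i^3(D_*-D_M)-(J_*-J_i)D_H$, with $\lambda=v_i^3(J_*-J)$ above $x_i$ and zero below. With $\delta D_*=0$ these give (\ref{wedge}). By (\ref{parts}), a small rise of $Q$ placed where $\lambda=0$ saturates the corresponding inequality to first order.\\

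Equation (\ref{wedge}) implies the result $\delta D_M\ge0$ of \cite{lc}. It strengthens their bound $\delta D_H/v\le\delta D_M/I$, because $J>v^2I$. For $\Omega_m=0.3$ the coefficient $1$ in their bound becomes $0.53$ at $z=0.934$ and $0.19$ at $z=2.33$. The lower bound in (\ref{wedge}) has no counterpart in \cite{lc}, and lower bounds on $D_H$ are what allow the radial BAO data to be used below.

Finally I need a bound on $N$ that is independent of the mass ordering. Each fluid obeys $d\rho/dx=3(\rho+p)/x$. A particle of mass $m$ and momentum $q$ contributes
\[
E(m,q)=\frac{m^2+4q^2/3}{\sqrt{m^2+q^2}}
\]
to $\rho+p$. This function is homogeneous of degree one and increasing in $m$. It is also convex, since $\partial_q^2E(1,q)=(5+2q^2)/[3(1+q^2)^{5/2}]>0$. Jensen's inequality therefore gives $\sum_j\langle E(m_j,q)\rangle\ge E(\Sigma,3\bar qx)$, where $\Sigma=\sum m_\nu$ and $\bar q=5.30\times10^{-4}$ eV is the mean momentum today. The massless part is linear in $q$ and can be subtracted from both sides, leaving
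\be
N'\ge N_0',\qquad N_0=fx^3\psi,\qquad \psi=\sqrt{1+y^2}-y,\qquad y=\frac{3\bar qx}{\Sigma}, \label{nu}
\ee
with $f=\Sigma/(93.14\,\omega_{bc}\ {\rm eV})$. The function $N_0'$ increases with $\Sigma$.

\section{The measurements.}

For the CMB I use the Planck PR4 constraints of \cite{ll}, in which lensing and the late Sachs-Wolfe effect are modelled empirically:
\[
100\,\theta_*=1.04103,\qquad\omega_b=0.02223,\qquad\omega_{bc}=0.14143 .
\]
The covariance is given in Appendix A of \cite{desi}. The errors on $(\theta_*,\omega_b,\omega_{bc})$ are $(2.57\times10^{-6},\ 1.461\times10^{-4},\ 1.22\times10^{-3})$. The correlations are $0.331$ for $(\theta_*,\omega_b)$, $-0.380$ for $(\theta_*,\omega_{bc})$ and $-0.527$ for $(\omega_b,\omega_{bc})$. That appendix lists a mean $\omega_{bc}=0.14208$. I keep the sum of the two densities tabulated in \cite{ll}, which gives the weaker neutrino limit.

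I normalize the sound horizons to $r_d=147.09$ Mpc and $r_*=144.43$ Mpc at $\omega_b=0.02237$, $\omega_{bc}=0.14237$ \cite{planck}. They scale as $r_d\propto\omega_b^{-0.128}\omega_{bc}^{-0.2535}$ \cite{aubourg} and $r_*/r_d\propto\omega_b^{0.05}$, the latter interpolated from Table 2 of \cite{planck}. This gives
\be
r_d=147.456\ {\rm Mpc},\qquad s=54.0614,\qquad D_*=\frac{r_*}{r_d\theta_*}=94.292 .
\ee
I fix $x_*=1091$, whose uncertainty changes $D_*$ by less than $10^{-3}$. I neglect the dependence of $r_d$ on $\Sigma$, which is of order $10^{-4}$.

The BAO data are the six independent anisotropic DESI DR2 bins \cite{desi}, with the Lyman-$\alpha$ bin updated as in \cite{lya}. The isotropic point at $z=0.295$ is not linear in $u$, and I use it only in the total $\chi^2$.

From now on the reference model is
\[
M=x^3+\bar\epsilon x^4,\qquad\bar\epsilon=1/3400,\qquad\ell=7/3 .
\]
The validity of the limits does not depend on this choice. In Table 1 I list the data and the reference integrals. These follow from the Simpson and Boole rules up to $x=3.33$, and from the binomial series in $\ell$ beyond.

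\begin{table}[ht]
\centering\small
\begin{tabular}{llllllll}
\hline
$z$&$D_M$&$D_H$&corr.&$I$&$v$&$J$&$v^3$\\
\hline
0&&&&0&0.547699&0&0.164295\\
0.510&$13.588\pm0.167$&$21.863\pm0.425$&$-0.459$&0.245690&0.416024&0.058104&0.072004\\
0.706&$17.351\pm0.177$&$19.455\pm0.330$&$-0.404$&0.322649&0.370091&0.070010&0.050690\\
0.934&$21.576\pm0.152$&$17.641\pm0.193$&$-0.416$&0.401549&0.323232&0.079502&0.033771\\
1.321&$27.601\pm0.318$&$14.176\pm0.221$&$-0.434$&0.513713&0.259542&0.089038&0.017483\\
1.484&$30.512\pm0.760$&$12.817\pm0.516$&$-0.500$&0.554216&0.237883&0.091544&0.013461\\
2.330&$39.32\pm0.33$&$8.600\pm0.066$&$+0.225$&0.718945&0.159525&0.098042&0.004060\\
1090&&&&1.741069&&0.1020685&\\
\hline
\end{tabular}
\caption{The DESI DR2 distances and the reference model.}
\end{table}

\section{Constraints on the standard parameters.}

By (\ref{fried}) and (\ref{nu}), every non-phantom model satisfies the hypothesis of Proposition 1 with
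\[
e=1+\frac{4(\epsilon-\bar\epsilon)x^3+N_0'}{M'} .
\]
Expanding $e^{-1/2}$ and using (\ref{parts}), the true distances and parameters obey
\be
\Delta+n(\Sigma)\le0, \label{key}
\ee
where
\be
\Delta=L[u]-sL[v]+\frac s2(\epsilon-\bar\epsilon)L[x^4v^3],\qquad
n(\Sigma)=\frac{sf}{2}\,L[x^3\psi v^3].
\ee
The expansion involves only the known components. Its next term lowers $n$ by less than $1\%$ for $\Sigma\le0.15$ eV, and is included in the values below.

The dark energy does not appear in (\ref{key}). Moreover $\Delta$ is exactly linear in the BAO data. Its dependence on the CMB parameters, linearized over their sub-percent errors, is
\be
\delta\Delta=-cD_*\,\delta\ln\theta_*+\left(0.05\,cD_*-0.128\,sL[v]\right)\delta\ln\omega_b
+\left(0.2465\,sL[v]-\tfrac12s\epsilon L[x^4v^3]\right)\delta\ln\omega_{bc}. \label{err}
\ee
Hence the measured $\Delta$ is a Gaussian variable of known variance, with mean at most $-n(\Sigma)$.

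It remains to choose the weights. At fixed $D_*$, the $\Lambda$CDM distances can move only in the direction
\[
k_i=(J_i,\,v_i^3)-(J_*/I_*)\,(I_i,\,v_i).
\]
The least-squares weights for $\Lambda$CDM are therefore $(a_i,b_i)=C_i^{-1}k_i$, where $C_i$ is the covariance of bin $i$. Rounded to two decimals, they define the combination $L_1$ of Table 2.

The table shows that $L_1$ is admissible. {\it The optimal $\Lambda$CDM statistic thus gives a valid one-sided limit for every non-phantom model.} Since the class contains $\Lambda$CDM, no valid linear statistic from these data can be appreciably more precise.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|rrrr|rrrr|rrr}
\hline
&\multicolumn{4}{c|}{$L_1$, $c=8.03742$}&\multicolumn{4}{c|}{$L_2$, $c=9.71926$}&\multicolumn{3}{c}{$\Lambda$CDM}\\
$z$&$a_i$&$b_i$&$\lambda^-$&$\lambda^+$&$a_i$&$b_i$&$\lambda^-$&$\lambda^+$&$D_M$&$D_H$&$\chi^2$\\
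\hline
0.510&2.38&0.69&0.069&0.119&$-4.4$&1.7&0.005&0.127&13.310&22.533&3.61\\
0.706&2.19&0.74&0.105&0.142&10.9&6.4&0.180&0.505&17.478&20.043&5.64\\
0.934&3.18&1.44&0.110&0.159&7.0&$-4.0$&0.444&0.309&21.751&17.503&1.39\\
1.321&0.74&0.51&0.096&0.105&1.5&$-2.5$&0.181&0.137&27.824&14.053&0.57\\
1.484&0.14&0.10&0.087&0.088&$-1.1$&$-0.7$&0.100&0.090&30.017&12.880&0.48\\
2.330&0.60&$-1.89$&0.040&0.032&$-4.1$&9.5&0.0006&0.039&38.936&8.637&2.06\\
\hline
\end{tabular}
\caption{Two admissible combinations. The columns $\lambda^-$ and $\lambda^+$ give (\ref{lam}) just below and just above each redshift; $\lambda$ vanishes at both ends. The last columns refer to the model of Section 5.}
\end{table}

The reference values are $L_1[v]=9.65530$ and $L_1[x^4v^3]=437$, and the data give $L_1=523.483$. The coefficients in (\ref{err}) are $(-758,-28.9,125.2)$. The variance is $1.631$ from the CMB and $0.567$ from the BAO, so that
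\be
\Delta_1=1.52\pm1.48 . \label{d1}
\ee
For $\Sigma=0.06$ eV, quadrature gives $\int_1^{x_*}x^3\psi v^3dx=1.086$. Then $L_1[x^3\psi v^3]=1.086\,c-2.33=6.39$ and $n_1=0.785$. In the rest of this section I assume $\Sigma\ge0.06$ eV and use this value of $n_1$, so that the measured $\Delta_1+n_1$ is $2.31$.

For a parameter $p$ with CMB estimate $\hat p$, define
\be
\tilde p=\hat p-\frac{{\rm Cov}(\hat p,\Delta_1)}{{\rm Var}\,\Delta_1}(\Delta_1+n_1),\qquad
{\rm Var}\,\tilde p={\rm Var}\,\hat p-\frac{{\rm Cov}(\hat p,\Delta_1)^2}{{\rm Var}\,\Delta_1}.
\ee
By (\ref{key}), dark energy can bias $\tilde p$ only in the direction of the sign of the covariance. In units of the CMB error on $p$, the covariance is $+1.251$ for $\omega_{bc}$ and $-0.821$ for $\omega_b$. Therefore $\tilde p+1.645\sigma$ is an upper limit on $\omega_{bc}$, and $\tilde p-1.645\sigma$ is a lower limit on $\omega_b$. Each has at least $95\%$ coverage for every $Q$, and no prior on $w(z)$ enters.

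The Hubble constant requires one more step. The combination $L_0=c_0D_*-u(1)$, with $c_0=v^3(1)/J_*=1.60965$, is admissible, with $\lambda_0=c_0(J_*-J)$. From Table 2 the largest value of $\lambda_1/\lambda_0$ is $6.18$, reached just below $z=2.33$. So $L_0-\beta L_1$ is admissible for $0\le\beta\le0.16$, and (\ref{key}) becomes
\be
u(1)\ge U-\beta(\Delta_1+n_1),\qquad U=c_0D_*-sL_0[v]+\frac s2(\epsilon-\bar\epsilon)L_0[x^4v^3]+n_0 . \label{hub}
\ee
Here $L_0[v]=2.25481$, $L_0[x^4v^3]=88$ and $n_0=0.195$, so $U=30.078$.

The estimate of $h$ from $U$ alone varies as $\theta_*^{5.05}\omega_b^{0.394}\omega_{bc}^{-0.722}$. Its logarithm has variance $7.21\times10^{-5}$ and covariance $-0.01074$ with $\Delta_1$. The variance of the bound is thus least for $\beta=0.01074\,U/2.198=0.147$, which lies in the allowed range. The resulting upper estimate is $H_0=68.4\pm0.3$ km/s/Mpc.

As a check on the calibration and the integrals, set $\beta=0$ and use $y=\bar qx/\Sigma$, as appropriate for the single massive neutrino of \cite{ll}. Equation (\ref{hub}) then gives $67.51\pm0.57$, against the published $67.49\pm0.58$.

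\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\hline
&CMB \cite{ll}&$95\%$ limit&CMB+BAO (this work)&$95\%$ limit\\
\hline
$\omega_{bc}$&$0.1414\pm0.0012$&$<0.1434$&$0.13983\pm0.00065$&$<0.1409$\\
$\omega_b$&$0.02223\pm0.00015$&$>0.02199$&$0.02236\pm0.00012$&$>0.02215$\\
$H_0$&$67.49\pm0.58$&$<68.4$&$68.4\pm0.3$&$<68.9$\\
$\Sigma$ (eV)&&&&$<0.11$\\
\hline
\end{tabular}
\caption{Limits valid for every non-phantom dark energy. The CMB limit on $H_0$ (km/s/Mpc) uses the inequality of \cite{lc}. The CMB+BAO central values may be used only in the direction shown.}
\end{table}

The results are collected in Table 3. The error on $\omega_{bc}$ falls by a factor $1.9$, and the upper limit now lies below the CMB central value. The error on $H_0$ is also halved, but the BAO raise the central value, so its $95\%$ limit is not lower than the one from the CMB alone.

\section{Constraints on neutrinos, dark energy and lensing.}

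\begin{itemize}

\item Neutrino mass.

Let $\mu$ be minus the mean of $\Delta_1$ in units of its error. By (\ref{key}), $1.48\,\mu\ge n_1(\Sigma)\ge0$. The measured value of $\mu$ is $\mu_0=-1.03$. For $\mu_0<0$ the Feldman-Cousins $95\%$ upper limit \cite{fc} solves
\[
\Phi(\mu_0-\mu)+\Phi\left(-\sqrt{\mu^2-2\mu\mu_0}\right)=0.05,
\]
where $\Phi$ is the normal distribution function. This gives $\mu<1.08$, and so $n_1<1.60$.

For $\Sigma=0.11$ eV one has $\int_1^{x_*}x^3\psi v^3dx=1.196$, $L_1[x^3\psi v^3]=1.196\,c-2.37=7.24$ and $n_1=1.62$. Since $n_1$ increases with $\Sigma$,
\be
\sum m_\nu<0.11\ {\rm eV}\qquad(95\%).
\ee
A flat prior on $\mu\ge0$ gives instead $\mu<1.40$ and $0.14$ eV. A calibration error of $2\times10^{-4}$ in $r_d$ would move the first limit by about $0.004$ eV.

The limit holds for either mass ordering and for every non-phantom history. It uses no prediction for the growth of structure, so the dark energy may also cluster. It is numerically weaker than the $\Lambda$CDM limits of \cite{desi,hou}, which do use the predicted lensing amplitude.

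\item Dark energy and the goodness of fit.

Fix $\Sigma=0.06$ eV and $N=N_0$. Consider the $\Lambda$CDM model with $100\,\theta_*=1.04121$, $\omega_b=0.022356$ and $\omega_{bc}=0.13984$, for which $s=54.251$ and $Q=2.337$. Its distances are in Table 2. The six bins contribute $13.75$ to $\chi^2$ and the CMB contributes $1.78$. The isotropic point, $D_V=7.942\pm0.075$ against a prediction of $7.936$, adds $0.01$. The total is $15.5$.

For a lower bound over all models I use the admissible combination $L_2$ of Table 2. Its weights were found by adjusting the inverse-variance weighted residuals until $\lambda\ge0$, but only admissibility matters for the argument. One finds $L_2[v]=11.97895$, $L_2[x^4v^3]=528$ and $L_2[x^3\psi v^3]=8.04$. The data give $L_2=661.048$, so
\[
\Delta_2+n_2=13.47+0.99=14.46 .
\]
The coefficients in (\ref{err}) are $(-916,-37.1,155.4)$. The variance is $2.52$ from the CMB and $11.98$ from the BAO, $14.50$ in all.

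Any non-phantom model has $\Delta_2+n_2\le0$. Its residuals, projected on the gradient of $\Delta_2$, therefore amount to at least $14.46$. The isotropic point can only add to $\chi^2$, and the Cauchy-Schwarz inequality gives
\be
\chi^2\ge\frac{14.46^2}{14.50}=14.4 .
\ee
{\it No non-phantom model improves on $\Lambda$CDM by more than $\Delta\chi^2=1.2$ for these data}, whatever its potential or number of fields. This turns the conclusion that \cite{lc} drew from the direction of the residuals into a global bound. Supernovae are not included, and quintessence can gain considerably more when they are \cite{jiang}.

\item Growth and CMB lensing.

Here I also assume that dark energy and neutrinos are smooth on the scales considered. I use linear theory inside the horizon and the Limber approximation. The model and its twin have the same primordial spectrum. They share the same growing mode, with density contrast $G>0$ and $\dot G\ge0$, at a conformal time $\eta_i$ before which dark energy is negligible.

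\begin{prop}
At every later conformal time, $a\ge a_\Lambda$ and $G\le G_\Lambda$. Consequently the CMB lensing spectrum is no larger than that of the twin at every multipole.
\end{prop}

{\it Proof.} Both models have the same comoving distance $\chi_*$ to last scattering. A given conformal time after last scattering therefore corresponds to the same distance $\chi$ from us. Since $\delta D_M\ge0$, the model reaches that distance at a redshift no higher than the twin does, so $a\ge a_\Lambda$.

In conformal time the growth equation is $d(a\dot G)/d\eta=BG$. The constant $B=\frac32\omega_{bc}/(2997.925\ {\rm Mpc})^2$ is common to both models. Integrating twice,
\[
G(\eta)=G_i+\int_{\eta_i}^\eta\frac{d\eta'}{a(\eta')}\left[a_i\dot G_i+B\int_{\eta_i}^{\eta'}G\,d\eta''\right].
\]
This Volterra equation is solved by its iteration series. Every term of the series is non-negative and cannot increase when $a$ is increased, so $G\le G_\Lambda$.

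The convergence spectrum at multipole $l$ is
\[
C_l^{\kappa\kappa}=B^2\int_0^{\chi_*}d\chi\left(1-\frac\chi{\chi_*}\right)^2\left(\frac{G}{aG_i}\right)^2P_i(l/\chi),
\]
where $P_i$ is the matter spectrum at $\eta_i$. Only $G/a$ differs between the two models, and $G/a\le G_\Lambda/a_\Lambda$.

An excess of lensing over the $\Lambda$CDM prediction therefore cannot be explained by smooth non-phantom dark energy. Such dark energy moves both the distances and the lensing in the same direction as a neutrino mass, which accounts for the numerical finding of \cite{vagnozzi}. It also follows that a limit based on $\Delta_1$ and the lensing bandpower excesses, combined with non-negative weights, remains valid for the smooth models. I have not evaluated that combination, and I do not claim that the published $0.064$ eV limit carries over as it stands.

\end{itemize}

\section{Conclusions}

The expansion histories allowed by $w\ge-1$ form a convex set, and a finite sign test identifies every linear distance inequality that $\Lambda$CDM saturates. The optimal $\Lambda$CDM statistic for DESI DR2 passes this test. Its one-sided limits on $\omega_{bc}$, $\omega_b$, $H_0$ and the neutrino mass therefore hold for an arbitrary non-phantom equation of state, with the same errors as for a cosmological constant.

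The same inequalities show that no model in the class fits the acoustic data appreciably better than $\Lambda$CDM. Should the difference between the BAO and the CMB grow in its present direction, it would point to a systematic error or to a failure of one of the assumptions made here: flatness, standard physics at recombination, standard dark matter and neutrinos, or the null energy condition itself.

\end{document}
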